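\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={15cm,23cm}]{geometry}

\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\Ord}{\mathrm O}
\newcommand{\littleo}{\mathrm o}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Extreme eigenvalues at a hard edge:\\
finite-size corrections under local hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
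\maketitle

\begin{abstract}
The joint distribution of the $k$ smallest eigenvalues of a $\beta$-ensemble
with a hard edge is expanded to every order in $1/N$, in total variation, for
all $\beta>0$ and all edge exponents $\alpha>-1$. The potential has to be
smooth only near the edge. Elsewhere the weight need only be integrable, so
there may be any number of cuts, critical points or singularities. Every
correction is a differential operator with polynomial coefficients applied to
the limit law, and the correction of order $1/N$ is always a change of scale.

Explicit formul\ae\ are given for the Jacobi ensembles and their smooth
modifications.
\end{abstract}

\section{Introduction}

Let $\beta>0$, and let $w$ be a \emph{weight} on $[0,1]$, that is, a
non-negative function with finite positive integral. The $\beta$-ensemble with
weight $w$ consists of $N$ random points, called eigenvalues, with joint density
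proportional to
\begin{equation}\label{eq:ens}
 \prod_{i=1}^N w(x_i)\,|\Delta(\mathbf x)|^\beta,\qquad
 \Delta(\mathbf x)=\prod_{i<j}(x_j-x_i).
\end{equation}
The choice $w(t)=t^{\alpha_1}(1-t)^{\alpha_2}$ gives the Jacobi
$\beta$-Ensemble. We write $\phi_1\leq\dots\leq\phi_N$ for the eigenvalues in
increasing order. Only the lower edge will be discussed, since the reflection
$t\mapsto1-t$ turns each statement into one about the largest eigenvalues.

In the Jacobi ensemble $N^2\phi_1$ has a limiting distribution function
$F_\infty$. When $\alpha_1$ is a non-negative integer, Borodin and Forrester
\cite{BF} expressed it through a multivariate hypergeometric function,
\begin{equation}\label{eq:BF}
 F_\infty(x)=1-\rme^{-\beta x/2}\,
 {}_0F_1^{(\beta/2)}\Bigl(;\frac{2\alpha_1}\beta;x\mathbf 1^{\alpha_1}\Bigr).
\end{equation}
Under the same condition Winn \cite[Theorem 1.1]{Winn} proved that, for $x$ in
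compact sets,
\begin{equation}\label{eq:Winn}
 \Prob(N^2\phi_1\leq x)=F_\infty(x)+\frac xN
 \Bigl(\frac2\beta(\alpha_1+\alpha_2+1)-1\Bigr)F_\infty'(x)+\Ord(N^{-2}).
\end{equation}
Thus the first correction can be absorbed into the scaling of $\phi_1$.

The proof of \eqref{eq:Winn} rests on exact formul\ae\ for the Jacobi weight.
We shall show that the phenomenon is a local property of a hard edge, and that
it has a counterpart at every order. We allow $w=w_N$ to depend on $N$, fix
$\alpha>-1$, and make two assumptions.
\begin{itemize}
\item[(A)] For some $\delta\in(0,1)$ we have
 $w_N(t)=t^\alpha\rme^{-NV_N(t)}$ on $(0,\delta]$, where
 $V_N\in C^\infty[0,\delta]$ and each derivative of $V_N$ is bounded uniformly
 in $N$.
\item[(B)] For some $\kappa>0$ and every sufficiently small fixed $\eta>0$,
 \[
  \liminf_{N\to\infty}\frac1N\,\E\,\#\{i:x_i\leq\eta\}\geq\kappa\sqrt\eta.
 \]
\end{itemize}
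Assumption (B) says that the origin really is a hard edge. It holds whenever
there is a limiting eigenvalue density with an inverse square root singularity
at $0$. No regularity is required of $w_N$ on $(\delta,1]$.

For functions of $k$ variables put
\begin{equation}\label{eq:P}
 P_nf=\sum_{j=1}^k\frac{\partial}{\partial z_j}\bigl(z_j^nf\bigr),
 \qquad n\geq1,
\end{equation}
with derivatives in the sense of distributions on $\R^k$. We give $P_n$ the
\emph{grade} $d_n$, where
\[
 d_1=1,\qquad d_n=2n-2\quad(n\geq2).
\]
The grade of a product is the sum of the grades of its factors.

\begin{theorem}\label{thm:main}
Let $\beta>0$ and $\alpha>-1$. For each $k\geq1$ there is a probability density
$f_k$ on $\R^k$, depending only on $\alpha$ and $\beta$, whose image under every
product of the $P_n$ is integrable, and for which the following holds.

If {\rm(A)} and {\rm(B)} are satisfied, there are numbers $\Lambda_N\asymp N^2$
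and operators $D_{j,N}$, $j\geq2$, such that for all fixed $k,J\geq1$ the joint
density $p_{N,k}$ of $\Lambda_N\phi_1,\dots,\Lambda_N\phi_k$ satisfies
\begin{equation}\label{eq:main}
 \Bigl\|p_{N,k}-f_k-\sum_{j=2}^J\frac1{N^j}D_{j,N}f_k\Bigr\|_{L^1(\R^k)}
 =\Ord\Bigl(\frac1{N^{J+1}}\Bigr).
\end{equation}
Each $D_{j,N}$ is a linear combination of products of the $P_n$ of grade at most
$j$, with coefficients that are bounded in $N$ and independent of $k$.

In particular, with $F(x)=\int_0^xf_1$, we have uniformly for all $x>0$
\begin{equation}\label{eq:maincdf}
 \Prob(\Lambda_N\phi_1\leq x)=F(x)+\sum_{j=2}^J\frac1{N^j}D_{j,N}F(x)
 +\Ord\Bigl(\frac1{N^{J+1}}\Bigr),
\end{equation}
where $P_n$ now stands for $x^n\,\rmd/\rmd x$.
\end{theorem}

The case $J=1$ says that a linear rescaling always brings the smallest
eigenvalues within $\Ord(N^{-2})$ of their limit in total variation. This rate
is best possible in general (Section \ref{sec:jacobi}). The scale $\Lambda_N$
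is given explicitly in \eqref{eq:Lambda}, and the coefficients of $D_{j,N}$
solve a finite triangular linear system. They must be allowed to depend on $N$,
because the weights for different $N$ need not be related. For smooth
modifications of the Jacobi weight this dependence can be expanded as well.

\begin{corollary}\label{cor:main}
Let $w(t)=t^{\alpha_1}(1-t)^{\alpha_2}\rho(t)$, where $\alpha_1,\alpha_2>-1$ and
$\rho\in C^\infty[0,1]$ is positive. Put $F_\infty(x)=F(\beta x/2)$, with
$\alpha=\alpha_1$. There are differential operators $Q_j$ with polynomial
coefficients, independent of $N$, such that for every $J$, uniformly for $x>0$,
\[
 \Prob(N^2\phi_1\leq x)=F_\infty(x)+\sum_{j=1}^J\frac1{N^j}Q_jF_\infty(x)
 +\Ord\Bigl(\frac1{N^{J+1}}\Bigr).
\]
The first of them is
\begin{equation}\label{eq:Q1}
 Q_1=\left(\frac2\beta\left(\alpha_1+\alpha_2+1-\frac1\pi\int_0^1
 \sqrt{\frac{1-t}t}\,\frac{\rho'(t)}{\rho(t)}\,\rmd t\right)-1\right)
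 x\frac{\rmd}{\rmd x}.
\end{equation}
\end{corollary}

Taking $\rho=1$, $J=1$ and $\alpha_1$ an integer recovers \eqref{eq:Winn}.
Ensembles on $[0,\infty)$ are carried to the form \eqref{eq:ens} by the map
$t\mapsto t/(1+t)$, which preserves (A) and (B), so the theorem applies to
their transformed eigenvalues. This includes the Laguerre ensembles. It follows
that $f_k$ is, up to scale, the law of the first $k$ points of the hard edge
process of Ram\'{\i}rez and Rider \cite{RR}.

At leading order, the Jacobi hard edge for general $\beta$ was treated in
\cite{HM}. Universality was proved for modified Jacobi weights at $\beta=2$ by
Kuijlaars and Vanlessen \cite{KV}, and for $\beta\geq1$ and polynomial
potentials obeying a convexity condition by Rider and Waters \cite{RW}. Kwak
\cite{Kwak} gives quantitative operator couplings for such potentials.

A first correction proportional to a derivative was conjectured for the Laguerre
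Unitary Ensemble in \cite{EGP} and proved in \cite{Bor,PS}. Extensions preceding
\eqref{eq:Winn} are due to Forrester and Trinh \cite{FT} for Laguerre
$\beta$-ensembles, and to Moreno-Pozas, Morales-Jimenez and McKay \cite{MMM} for
the Jacobi Unitary Ensemble.

Two recent papers are closest to this one. Liu, Mao and Zhang \cite{LMZ} take
$\beta=2$ and a one-cut regular polynomial potential. They obtain a complete
expansion for the smallest eigenvalue, identify its first correction as a
derivative, and deduce the rate $\Ord(N^{-2})$ after rescaling. Forrester,
Rahman and Shen \cite{FRS} take the Jacobi weight. For even $\beta$ they obtain
expansions in inverse even powers of a shifted $N$. For $\beta=1,2,4$ they write
the leading correction as a second order differential operator applied to the
limit, and they conjecture its form for all $\beta$. Theorem \ref{thm:main}
gives the differential operator form at every order, with no restriction on
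$\beta$, no analyticity, and no regularity of the spectrum away from the edge.

Our proof splits the $k$th eigenvalue into two charges. The resulting integral
satisfies a parabolic equation, in which the distant part of the spectrum enters
only through the action of the Virasoro algebra on smooth statistics. Equations
of this type for Selberg-like integrals go back to Dotsenko and Fateev \cite{DF}
and Kaneko \cite{Kan}; see also \cite{Rum}. They are instances of the loop
equations, used for global asymptotics in \cite{Joh,BG} and to characterise
local limits by Bourgade and Huang \cite{BH}. The idea that a change of potential
acts on local statistics through a change of variable is familiar from the
transport method \cite{BFG}.

Section \ref{sec:tools} contains the tools that we need on linear statistics and
the Virasoro algebra. Exact identities for finite $N$ are derived in Section
\ref{sec:finite}. They are used in Section \ref{sec:comparison} to compare two
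ensembles, and Theorem \ref{thm:main} and Corollary \ref{cor:main} are deduced in
Section \ref{sec:main}. The term of order $N^{-2}$ is computed in Section
\ref{sec:explicit}.

\section{Linear statistics and Virasoro operators}\label{sec:tools}

Throughout we put
\[
 \theta=\frac\beta2,\qquad h(q)=\theta q^2+(1-\theta)q,\qquad
 h_0=h(\alpha/\beta),
\]
and write $\psi[t,t']=(\psi(t)-\psi(t'))/(t-t')$, with $\psi[t,t]=\psi'(t)$.
The letters $c,C$ denote positive constants, independent of $N$, that may change
from line to line, and $N$ is always large. After reducing $\delta$, we extend
$U=NV_N$ to a smooth function on $[0,1]$, each derivative of which is $\Ord(N)$.
We fix a smooth function $\chi:[0,1]\to[0,1]$, supported in $[0,\delta)$ and
equal to $1$ near $0$.

\subsection{Linear statistics}

The following bounds hold for every weight. This is why no global regularity
will be needed.

\begin{lemma}\label{lem:linear}
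Let $u$ be a weight on $[a,1]$, and let $f\in C^1[a,1]$ satisfy
$\int_a^1|f'|\leq1$. Denote by $e_n(u)$ the mean of $\sum_if(x_i)$ in the
$n$-point $\beta$-ensemble with weight $u$.
\begin{enumerate}
\item We have $|e_{n+1}(u)-e_n(u)|\leq1+|f(a)|$.
\item If $u\rme^r$ is also a weight, where $r\in C^1(a,1)$ and
 $|r'(t)|\leq B/(t-a)+B/(1-t)$, then $|e_n(u\rme^r)-e_n(u)|\leq2+2B/\beta$.
\item If $|f'(t)|\leq1/(t-a)$, then for all real $\tau$
 \[
  \log\E\exp\Bigl(\tau\sum_if(x_i)-\tau e_n(u)\Bigr)\leq2|\tau|+\tau^2/\beta.
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first two parts we may assume that $f$ is non-decreasing, by the Jordan
decomposition. The density of the ordered points is proportional to
$\prod_iu(x_i)\prod_{i<j}\max(x_j-x_i,0)^\beta$. Each two-point factor is a
log-concave function of a difference, so the density is multivariate totally
positive of order two. For such a density, coordinatewise non-decreasing
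functions are positively correlated; this is the FKG inequality in the form given
in \cite{KaRi}. Hence multiplying $u$ by a non-decreasing function can only
increase $e_n(u)$, and multiplying by a non-increasing one can only decrease it.

Condition the $(n+1)$-point ensemble on its largest point $b$. The other points
have the weight $u(t)\max(b-t,0)^\beta$, whose ratio to $u(t)(1-t)^\beta$ is
non-increasing. This, and the same argument for the smallest point, give
\[
 e_{n+1}(u)-f(1)\leq e_n\bigl(u\,(1-t)^\beta\bigr)\leq e_n(u)
 \leq e_n\bigl(u\,(t-a)^\beta\bigr)\leq e_{n+1}(u)-f(a).
\]
Part 1 follows. We also see that multiplying any weight by $(t-a)^\beta$ or by
$(1-t)^\beta$ changes $e_n$ by at most $1$. For $l=\lceil B/\beta\rceil$ the
function $\rme^r((t-a)/(1-t))^{l\beta}$ is non-decreasing, so
\[
 e_n(u)-l\leq e_n\bigl(u\,(1-t)^{l\beta}\bigr)
 \leq e_n\bigl(u\rme^r(t-a)^{l\beta}\bigr)\leq e_n(u\rme^r)+l.
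\]
Exchanging the two weights gives part 2. In part 3, the $\tau$-derivative of the
left-hand side is $e_n(u\rme^{\tau f})-e_n(u)$, to which part 2 applies with
$B=|\tau|$.
\end{proof}

\subsection{Virasoro operators}

An \emph{observable} is a function of a finite signed measure $m$ on $[0,1]$
that is a finite sum
\[
 H(m)=\sum_{j\geq0}\int H_j\,\rmd m^{\otimes j},\qquad H_j\in C^\infty([0,1]^j).
\]
For $t\in[0,1]$ define commuting operators on observables by
\[
 A(t)H=\frac{\partial}{\partial t}\frac{\rmd}{\rmd\epsilon}
 H(m+\epsilon\delta_t)\Big|_{\epsilon=0}-U'(t)H,\qquad
 B(t)=\frac{A(t)^2+2(\theta-1)A'(t)}{4\theta}.
\]
Suppose that $\psi(t)$ is a smooth function divided by a power of $t-y$, for some
$y\in[0,1]$. Taylor's formula defines its polar part and its residue at $y$. Let
$\psi_+$ be the smooth function left after subtracting the polar part. We define
\begin{multline}\label{eq:L}
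 L_\psi H=\int(\psi AH)_+(t)\,\rmd m(t)+\Res_y(\psi BH)\\
 +\Bigl(\theta\iint\psi_+[t,t']\,\rmd m(t)\,\rmd m(t')
 +(1-\theta)\int\psi_+'\,\rmd m\Bigr)H,
\end{multline}
which is again an observable.

\begin{lemma}\label{lem:vir}
Let $\mathsf c=13-6\theta-6/\theta$. If $\psi_1,\psi_2$ have poles only at $0$,
then
\[
 [L_{\psi_1},L_{\psi_2}]=L_{\psi_1\psi_2'-\psi_1'\psi_2}
 +\frac{\mathsf c}{12}\Res_0(\psi_1\psi_2''').
\]
\end{lemma}

\begin{proof}
Applied to $H$ and evaluated at $m$, both sides are continuous, for the
$C^\infty$ topology, in $U$, in the kernels of $H$ and in the numerators of
$\psi_1,\psi_2$. So we may take all of these to be polynomials. Then $H$ is a
polynomial in the moments $m_j=\int t^j\,\rmd m$. Write $U=\sum_jU_jt^j$, and put
$a_j=m_j$ for $j\geq0$ and $a_{-j}=(j/\beta)(\partial/\partial m_j-U_j)$ for
$j\geq1$. The only non-zero commutators are $[a_{-j},a_j]=j/\beta$, and
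\eqref{eq:L} reads
\[
 L_{t^{n+1}}=\theta\sum_{j\in\mathbb Z}{:}a_ja_{n-j}{:}+(1-\theta)(n+1)a_n,
\]
where the colons place negative indices on the right. After $n\mapsto-n$ this is
the oscillator representation of the Virasoro algebra with central charge
$1-6(1-\theta)^2/\theta=\mathsf c$; see \cite{KaRa}. That is, these operators
satisfy
\begin{equation}\label{eq:vir}
 [L_l,L_n]=(n-l)L_{l+n}+\frac{\mathsf c}{12}(n^3-n)\delta_{l+n,0},
\end{equation}
which is the assertion for monomials.
\end{proof}

\subsection{A triangular pairing}

Let $\cU$ be the associative algebra generated by symbols $L_n$, $n\in\mathbb Z$,
subject to \eqref{eq:vir}. We use the generators
\[
 K_1=L_{-1}+1,\quad P_1=L_0-h_0,\qquad
 K_n=L_{-n},\quad P_n=L_{n-1}\quad(n\geq2).
\]
The $P_n$ will turn out to act on densities as in \eqref{eq:P}. The $K_n$ span a
Lie algebra, and so do the $P_n$. We give $K_n$ the grade $d_n$. A \emph{word} is
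a product $W$ of $K_n$'s, possibly empty, and $d(W)$ is its grade. For a partition
$\mu$ put $K_\mu=K_{\mu_1}K_{\mu_2}\cdots$, $P_\mu=P_{\mu_1}P_{\mu_2}\cdots$ and
$d(\mu)=\sum_id_{\mu_i}$.

By the Poincar\'e--Birkhoff--Witt theorem the products $P_\mu K_{\mu'}$ form a
basis of $\cU$. Let $\omega_\infty(X)$ be the coefficient of $1$ in $X\in\cU$. The
next lemma is a non-degeneracy statement of a kind familiar from the theory of
Whittaker modules \cite{Kos,OW}.

\begin{lemma}\label{lem:pairing}
We have $\omega_\infty(K_\mu P_{\mu'})=0$ if $d(\mu)>d(\mu')$. For every $J$, the
matrix $(\omega_\infty(K_\mu P_{\mu'}))$ indexed by the partitions with
$d(\mu),d(\mu')\leq J$ is invertible.
\end{lemma}

\begin{proof}
Work in the quotient $\cM$ of $\cU$ by the left ideal generated by the $K_n$. The
functional $\omega_\infty$ descends to $\cM$, and it vanishes on non-empty
products of $P_n$'s. By \eqref{eq:vir},
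\begin{equation}\label{eq:KP}
 [K_n,P_l]=\begin{cases}
  (l+n-1)P_{l-n}+\text{constant},&l>n,\\
  (2n-1)(K_1-1),&l=n,\\
  (l+n-1)K_{n-l+1},&l<n.
 \end{cases}
\end{equation}
Let $(g_n)$ be either of the gradings $(d_n)$ and $(2n-1)$. In both cases
\begin{equation}\label{eq:grades}
 0<g_{l-n}\leq g_l-g_n\quad(l>n),\qquad g_{n-l+1}\geq g_n-g_l\quad(l\leq n).
\end{equation}
Let $\cM_j$ be spanned by the products of $P_n$'s of $g$-grade at most $j$, with
$\cM_j=0$ for $j<0$. Induction on the number of factors, using \eqref{eq:KP} and
\eqref{eq:grades}, gives $K_n\cM_j\subseteq\cM_{j-g_n}$. For $g_n=d_n$ this proves
the first assertion.

For $g_n=2n-1$ all the inequalities in \eqref{eq:grades} are strict. The same
induction then shows that, modulo $\cM_{j-g_n-1}$, the operator $K_n$ acts on a
product of grade $j$ by deleting one factor $P_n$ in all possible ways and
multiplying by $1-2n$. So the matrix, ordered by this second grading, is
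triangular with non-zero diagonal.
\end{proof}

\section{Calculations for finite $N$}\label{sec:finite}

\subsection{Loop equations}

For $y$ near $0$ put $\psi_y(t)=t\chi(t)/(t-y)$ and $M(y)=L_{\psi_y}$.

\begin{lemma}\label{lem:ward}
Place real charges $q_j$ at distinct points $y_j\in[0,1]$, and let
\[
 m=\sum_jq_j\delta_{y_j},\qquad
 Z=\rme^{-\int U\rmd m}\prod_{j<l}|y_j-y_l|^{\beta q_jq_l}.
\]
For every smooth $\psi$ and every observable $H$,
\begin{equation}\label{eq:ward}
 Z\,L_\psi H=\sum_j\Bigl(\psi(y_j)\frac{\partial}{\partial y_j}
 +h(q_j)\psi'(y_j)\Bigr)(ZH).
\end{equation}
If one of the points, $y$, has charge $1/\beta$ and $\chi=1$ near $y$, then
\eqref{eq:ward} also holds for $\psi=\psi_y$, with the term belonging to $y$
replaced by $\theta y\partial_y^2+\partial_y$.
\end{lemma}

\begin{proof}
We have
\[
 \frac{\partial(ZH)}{\partial y_j}
 =q_jZ\Bigl(\beta\sum_{l\neq j}\frac{q_l}{y_j-y_l}+A(y_j)\Bigr)H.
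\]
Multiplying by $\psi(y_j)$, summing and symmetrising gives \eqref{eq:ward}. The
terms $h(q_j)\psi'(y_j)$ supply the diagonal of the double integral in
\eqref{eq:L} and the last integral there.

Since $\psi_y(t)-y/(t-y)$ is smooth and equals $1$ near $y$, it remains to treat
$\psi=1/(t-y)$, with $\theta\partial_y^2$ as the term belonging to $y$. Let sums
now run over the other points, and put $S=\sum_jq_j/(y-y_j)$. After division by
$Z$, the operators $\theta\partial_y^2$ and
$\sum_j(y_j-y)^{-1}\partial_{y_j}$ act on $H$ as
\[
 \theta S^2+SA(y)+\frac{A(y)^2}{4\theta}+\frac{A'(y)}2
 -\sum_j\frac{\theta q_j}{(y_j-y)^2}
\]
and
\[
 -\theta S^2+\sum_j\frac{\theta q_j^2+q_j}{(y_j-y)^2}
 +\sum_j\frac{q_jA(y_j)}{y_j-y}
\]
respectively. The double poles cancel against $-\sum_jh(q_j)/(y_j-y)^2$. What is
left is $\int A[t,y]\,\rmd m(t)+B(y)$, as required.
\end{proof}

Under the expectation $\E$, observables are evaluated at
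\[
 m=\frac\alpha\beta\delta_0+\sum_{i=1}^N\delta_{x_i}.
\]
The density \eqref{eq:ens} is then proportional to $Z$ times one-point factors
that equal $1$ on $[0,\delta]$. Let $\psi$ be smooth and supported in $[0,\delta)$,
with $\psi(0)=0$, and let $\Theta$ be a smooth function of $\phi_1,\dots,\phi_k$.
Change variables by the flow of $\psi$ and differentiate at time $0$. This is
legitimate because the flow multiplies the density by a smooth positive factor.
By \eqref{eq:ward} we obtain the loop equation
\begin{equation}\label{eq:loop}
 \E\bigl[\Theta\,(L_\psi-h_0\psi'(0))H\bigr]
 =-\E\Bigl[H\sum_{j=1}^k\psi(\phi_j)\,\partial_j\Theta\Bigr].
\end{equation}

The scale in Theorem \ref{thm:main} is $\Lambda=\Lambda_N=-\E L_\chi1$, that is,
\begin{equation}\label{eq:Lambda}
 \Lambda=\E\Bigl[\int\bigl(\chi U'-(1-\theta)\chi'\bigr)\rmd m
 -\theta\iint\chi[t,t']\,\rmd m(t)\,\rmd m(t')\Bigr].
\end{equation}

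\begin{lemma}\label{lem:scale}
For $0<\eta\leq1$ let $\nu_\eta=\sum_i\eta/(x_i+\eta)$. Uniformly in $\eta$,
\begin{equation}\label{eq:nu}
 \theta\,\E\nu_\eta^2=\eta\Lambda
 +\Ord\bigl((1+N\eta)(1+\E\nu_\eta)+N^2\eta^2\bigr).
\end{equation}
Moreover $cN^2\leq\Lambda\leq CN^2$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:loop} with $\Theta=H=1$ and
\[
 \psi(t)=\frac{t\chi(t)}{t+\eta}
 =\chi(t)-\frac\eta{t+\eta}+\frac{\eta(1-\chi(t))}{t+\eta},
\]
so that $\E L_\psi1=h_0/\eta$. The first term of $\psi$ contributes $-\Lambda$.
The second contributes
$\eta^{-1}\bigl(\theta\E\nu_\eta^2+\Ord((1+N\eta)(1+\E\nu_\eta))\bigr)$. The third
has $C^1$ norm $\Ord(\eta)$ and contributes $\Ord(N^2\eta)$. This proves
\eqref{eq:nu}.

The upper bound on $\Lambda$ is clear from \eqref{eq:Lambda}. For small fixed
$\eta$, (B) gives $\E\nu_\eta\geq\kappa N\sqrt\eta/3$. If $\eta$ is small enough
and $N$ is large, the error in \eqref{eq:nu} is therefore at most
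$\theta(\E\nu_\eta)^2/2$. Hence $\eta\Lambda\geq\theta(\E\nu_\eta)^2/2$.
\end{proof}

Assumption (B) will be used only through the bound $\Lambda\geq cN^2$.

From now on the symbol $L_n$ acts on observables as $\Lambda^nL_{\chi t^{n+1}}$,
and $K_n$, $P_n$ act accordingly. Because of the cut-off these operators do not
satisfy \eqref{eq:vir}, but they do so inside expectations.

\begin{proposition}\label{prop:omega}
The rule $\omega_N(L_{n_1}\cdots L_{n_r})=\E[L_{n_1}\cdots L_{n_r}1]$ defines a
linear functional on $\cU$. It satisfies $\omega_N(K_1)=0$, and
$\omega_N(P_nX)=0$ for all $X\in\cU$ and $n\geq1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:vir}, the two sides of \eqref{eq:vir} differ by a multiple of
$L_\psi$ with $\psi=(\chi^2-\chi)t^{l+n+1}$, which has compact support in
$(0,\delta)$. For any $\psi$ with such a support, $\E L_\psi H=0$ for all $H$ by
\eqref{eq:loop}, and $[L_n,L_\psi]$ is an operator of the same kind. Commuting
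$L_\psi$ to the left shows that every product containing it, applied to $1$, has
mean zero. So $\omega_N$ is well defined. Its two properties follow from the
definition of $\Lambda$ and from \eqref{eq:loop}.
\end{proof}

\subsection{Probability density of the smallest eigenvalues}

Fix $k$, and consider variables $0\leq z_1\leq\dots\leq z_{k-1}<x\leq(\log N)^4$
and $0\leq s\leq1$. When $k=1$ we read $z_{k-1}=0$. Put
\[
 \xi_j=z_j/\Lambda,\qquad\xi=x/\Lambda,\qquad y=s\xi.
\]
We place $k-1$ eigenvalues at the $\xi_j$, and split the $k$th into a charge
$1/\beta$ at $y$ and a charge $1-1/\beta$ at $\xi$. Thus we set
\[
 m_*=\frac\alpha\beta\delta_0+\sum_{j<k}\delta_{\xi_j}+\frac1\beta\delta_y
 +\Bigl(1-\frac1\beta\Bigr)\delta_\xi,
\]
and give the remaining $N-k$ eigenvalues the weight
\[
 w^*(t)=w(t)(t-y)(t-\xi)^{\beta-1}\prod_{j<k}(t-\xi_j)^\beta,\qquad\xi<t\leq1.
\]
Let $\E^*$ be the expectation in this ensemble, observables being evaluated at
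$m=m_*+\sum_{i>k}\delta_{x_i}$. Define
\[
 v_H(z,x,s)=C_N\,\rme^{-\int U\rmd m_*}\int_{[\xi,1]^{N-k}}
 H(m)\prod_{i>k}w^*(x_i)\,|\Delta(\mathbf x)|^\beta\,\rmd^{N-k}\mathbf x.
\]
Then $v_1>0$ and $v_H=v_1\E^*H$. The substitution $x_i=t_i+\xi\chi(t_i)$,
$t_i\in[0,1]$, shows that $v_H$ is smooth in all its variables.

At $s=1$ the two charges recombine. We can therefore choose the constant $C_N$ so
that
\begin{equation}\label{eq:pH}
 p_H(z_1,\dots,z_k)=\prod_{j=1}^kz_j^\alpha\,|\Delta(z_1,\dots,z_k)|^\beta\,
 v_H(z_1,\dots,z_{k-1},z_k,1)
\end{equation}
in the above range, where $p_H$ is the density defined on $\R^k$ by
$\int\Theta p_H=\E[\Theta(\Lambda\phi_1,\dots,\Lambda\phi_k)H]$. In particular
$p_1=p_{N,k}$. By \eqref{eq:loop},
\begin{equation}\label{eq:PH}
 p_{P_nH}=P_np_H
\end{equation}
on any fixed bounded open set once $N$ is large, with $P_n$ on the right as in
\eqref{eq:P}.

\begin{proposition}\label{prop:pde}
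Put $\zeta_j=z_j/x$ and
\begin{multline*}
 \cD=x\partial_x+\theta s(1-s)\partial_s^2
 +\Bigl((1-s)\Bigl(\alpha+1+\sum_{j<k}\frac{\beta s}{s-\zeta_j}\Bigr)
 -\beta s\Bigr)\partial_s\\
 -\sum_{j<k}\frac{1-s}{s-\zeta_j}\,z_j\partial_{z_j}.
\end{multline*}
Then, for $sx>z_{k-1}$,
\begin{equation}\label{eq:pde}
 \cD v_H=x(1-s)\Lambda^{-1}v_{M(y)H}.
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume that the charges of $m_*$ are at distinct points. Let
$Z_*$ be the product of the factors $|y_j-y_l|^{\beta q_jq_l}$ over pairs of these
charges. We integrate the second identity of Lemma \ref{lem:ward} over the $x_i$.
Since $h(1)=1$, moving $\xi$ and the $x_i$ together by the flow of $\psi_y$ shows
that their derivative and Jacobian terms combine to $\psi_y(\xi)\partial_\xi$
acting on the integral. Hence $\mathcal B(Z_*v_H)=Z_*v_{M(y)H}$, where
$\mathcal B$ is the differential operator of Lemma \ref{lem:ward} for the charges
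of $m_*$ alone. The charge at the origin is not differentiated, as $\psi_y(0)=0$.

The same lemma with $U=0$, $H=1$ and $m=m_*$ gives $\mathcal BZ_*=0$. So
conjugation by $Z_*$ removes the terms of order zero from $\mathcal B$ and adds
$\beta y(\partial_y\log Z_*)\partial_y$. The result is
\begin{multline*}
 \Bigl[\theta y\partial_y^2+\Bigl(\alpha+1+\sum_{j<k}\frac{\beta y}{y-\xi_j}
 -\frac{(\beta-1)y}{\xi-y}\Bigr)\partial_y\\
 +\frac{\xi}{\xi-y}\partial_\xi-\sum_{j<k}\frac{\xi_j}{y-\xi_j}\partial_{\xi_j}
 \Bigr]v_H=v_{M(y)H}.
\end{multline*}
Multiply by $\xi-y$, and note that $\xi\partial_\xi$ at fixed $y$ equals
$x\partial_x-s\partial_s$.
\end{proof}

On the face $z=0$ the coefficient of $\partial_s$ in $\cD$ is
\[
 b(s)=\alpha_*(1-s)-\beta s,\qquad\alpha_*=\alpha+1+(k-1)\beta>0,
\]
and there \eqref{eq:pde} extends to $s=0$ by continuity.

\section{Comparison of two ensembles}\label{sec:comparison}

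Let $\bar m=\E m$. An observable depending on $N$ is \emph{of order} $N^p$ if it
can be written as $\sum_j\int H_j\,\rmd(m-\bar m)^{\otimes j}$, where $j$ is
bounded independently of $N$ and every $C^r$ norm of every $H_j$ is $\Ord(N^p)$.
We write $X\lesssim Y$ for $|X|\leq C(\log N)^CY$. A quantity is
\emph{negligible} if it decays faster than every power of $N$.

This section is devoted to the following theorem. It says that the numbers
$\E[WH]$ determine the density $p_H$ to any prescribed accuracy.

\begin{theorem}\label{thm:comparison}
Fix $k,J,Q\geq1$. Consider two ensembles with the same $\alpha$ and $\beta$, each
satisfying {\rm(A)} and the lower bound of Lemma \ref{lem:scale}. Mark the second
by a tilde, and suppose that $N\leq\tilde N\leq N^Q$. Let $H$ and $\tilde H$ be
observables of order $N^Q$ for the respective ensembles. If
\[
 \E[WH]-\tilde\E[W\tilde H]=\Ord(N^{-J})
\]
for each word $W$, then $\|p_H-\tilde p_{\tilde H}\|_{L^1}\lesssim N^{-J}$.
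\end{theorem}

\subsection{Preliminary results}

\begin{lemma}\label{lem:order}
Let $H$ be of order $N^p$.
\begin{enumerate}
\item We have $\E|H|=\Ord(N^p)$ and, uniformly in $(z,x,s)$,
 $v_H\lesssim N^pv_1$.
\item $L_nH$ is of order $N^{p+2n+2}$, and $K_nH$ is of order $N^{p-d_n}$.
\item For every fixed $q\geq1$,
 \begin{equation}\label{eq:hierarchy}
  \bigl(\cD+x(1-s)\bigr)v_H-x(1-s)\sum_{n=1}^q(xs)^{n-1}v_{K_nH}
  \lesssim xN^{p-2q}v_1.
 \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $|f|,|f'|\leq1$ on $[0,1]$. By Lemma \ref{lem:linear}, each centred moment
of $\int f\,\rmd m$ is bounded, under both $\E$ and $\E^*$. We claim that the two
means differ by $\Ord(1+x)$. To see this, pass from one ensemble to the other in
three steps.

First replace $w$ by $t^{-\alpha}w$. By Lemma \ref{lem:linear} the mean changes by
$\Ord(1)$. Next condition on $\phi_1>\xi$. The substitution
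$x_i=t_i+\xi\chi(t_i)$ shows that, for the new weight, this event has probability
at least $\rme^{-CN^2\xi}\geq\rme^{-Cx}$. Jensen's inequality and part 3 of Lemma
\ref{lem:linear}, with $\tau=\pm1$, then show that the mean changes by
$\Ord(1+x)$. Finally replace $t^{-\alpha}w$ by $w^*$ on $[\xi,1]$ and remove $k$
points. The ratio of these weights has logarithmic derivative
$\Ord(1/(t-\xi))$, so Lemma \ref{lem:linear} bounds the change by $\Ord(1)$. The
fixed charges contribute $\Ord(1)$ as well, and the claim follows.

Now expand the kernels $H_j$ in products of Chebyshev polynomials. The
coefficients decay faster than any power of the indices, while the $C^1$ norms of
the polynomials grow polynomially. H\"older's inequality gives
$\E|H|=\Ord(N^p)$ and $\E^*|H|=\Ord((1+x)^CN^p)$.

2. In \eqref{eq:L}, each $A$ and each integration against
$m=\bar m+(m-\bar m)$ costs at most a factor $N$, and each term contains at most
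two such operations. This settles all cases but $K_1$. Let $Y=L_\chi1$. Expanded
about $\bar m$, it is a constant plus an observable of order $N$. Since
$\E Y=-\Lambda$, part 1 shows that $Y+\Lambda$ is of order $N$. Hence
\[
 \Lambda K_1H=(Y+\Lambda)H+\int\chi(t)\bigl(A(t)+U'(t)\bigr)H\,\rmd m(t)
\]
is of order $N^{p+1}$, because $A+U'$ does not raise the order.

3. The kernels of $M(y)H$ are built from divided differences, and are smooth in
$y$. We have $\partial_y^nM(y)=n!\,L_{t\chi/(t-y)^{n+1}}$, and this operator raises
the order by at most $N^2$, uniformly in $y$. Taylor's formula at $y=0$ gives
\[
 \Lambda^{-1}M(y)H=-H+\sum_{n=1}^q(xs)^{n-1}K_nH+(xs)^qH^{(q)},
\]
with $H^{(q)}$ of order $N^{p-2q}$. Insert this in \eqref{eq:pde} and use part 1.
\end{proof}

\subsection{Bounding the tail and the drift}

\begin{lemma}\label{lem:tail}
The probability that $\Lambda\phi_k>(\log N)^3$ is negligible.
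\end{lemma}

\begin{proof}
Let $8\eta\Lambda=(\log N)^3$. By Lemma \ref{lem:linear}, $\nu_\eta$ has bounded
variance, so \eqref{eq:nu} gives $\E\nu_\eta=\sqrt{\eta\Lambda/\theta}+\Ord(1)$.
The same holds with $4\eta$ in place of $\eta$. Therefore
$\nu_\eta-\frac13\nu_{4\eta}$ has mean at least $c(\log N)^{3/2}$. Each eigenvalue
contributes at most $1$ to this statistic, and those beyond $8\eta$ contribute
negatively. So the statistic is less than $k$ when $\phi_k>8\eta$. By part 3 of
Lemma \ref{lem:linear} this has probability at most $\rme^{-c(\log N)^3}$.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $g=-\partial_s\log v_1$. If $(\log N)^3\leq x\leq(\log N)^4$ and
$z_{k-1}\leq x/2$, then for $0\leq s\leq1$
\[
 c\sqrt x\leq g\leq Cx,\qquad(1-s)g\leq C\sqrt x.
\]
\end{lemma}

\begin{proof}
Let $s<1$ and $\eta=\xi-y$. With sums over $i>k$, put
\[
 S=\sum_i\frac1{x_i-y},\qquad S_2=\sum_i\frac1{(x_i-y)^2},\qquad
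 \nu=\sum_i\frac\xi{x_i}.
\]
Note that $\eta S\leq\nu$. The function $\psi(t)=\chi(t)(t-\xi)/(t-y)$ vanishes
at $\xi$, so a change of variables by its flow gives
\[
 \E^*\Bigl[\sum_i\psi'(x_i)+\beta\sum_{i<j}\psi[x_i,x_j]
 +\sum_i\psi(x_i)(\log w^*)'(x_i)\Bigr]=0.
\]
Here $\psi=\chi-\eta/(t-y)$ up to a function of $C^1$ norm $\Ord(\eta)$, and on the
support of $\psi$
\[
 (\log w^*)'(t)=-U'(t)+\frac1{t-y}+\frac{\beta-1}{t-\xi}+\Ord(1/t).
\]
So the expression in square brackets equals
\[
 Y+\theta\eta(S^2-S_2)+\beta S+\Ord(N+N^2\eta+N\eta S+\nu/\xi),
\]
where $Y=L_\chi1$. We have $\E^*(Y+\Lambda)\lesssim N$ by Lemma \ref{lem:order},
and $N\xi=\littleo(1)$. Multiplying by $\xi$ we get
\begin{equation}\label{eq:riccati0}
 \E^*\bigl[\theta(1-s)\xi^2(S^2-S_2)+\beta\xi S\bigr]
 =x(1+\littleo(1))+\Ord(\E^*\nu).
\end{equation}
At $s=0$ we have $\xi S=\nu$ and $\xi^2S_2\leq\nu$, so \eqref{eq:riccati0} implies
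$\E^*\nu\leq C\sqrt x$. By part 2 of Lemma \ref{lem:linear}, a change of $s$ alters
$\E^*\nu$ by $\Ord(1)$. The bound therefore holds for every $s$.

The multiple integral in $v_1$ is a polynomial $I(s)$, positive on $[0,1]$. Put
$g_0=-I'/I=\xi\E^*S$. Then $g_0^2-g_0'=I''/I=\xi^2\E^*(S^2-S_2)\geq0$, and
\eqref{eq:riccati0} becomes
\begin{equation}\label{eq:riccati}
 \theta(1-s)(g_0^2-g_0')+\beta g_0=x(1+\littleo(1)),
\end{equation}
uniformly on $[0,1]$. Hence $g_0\leq Cx$ and $g_0(1)\geq cx$. Also
$(1-s)g_0=\eta\E^*S\leq C\sqrt x$. If $g_0$ took the value $\sqrt{x/\beta}$, then at
the largest such $s$ we would have $g_0'\geq0$. The left-hand side of
\eqref{eq:riccati} would be at most $x/2+\sqrt{\beta x}$ there, which is
impossible. So $g_0>\sqrt{x/\beta}$. Finally
$g=g_0+\xi U'(y)/\beta=g_0+\littleo(1)$.
\end{proof}

\subsection{Stability for the partial differential equation}

Let $\Omega_X$ be the set of $(z,x,s)$ with
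\[
 0\leq z_1\leq\dots\leq z_{k-1}<x\leq X,\qquad z_{k-1}/x\leq s\leq1.
\]
For a function $\gamma$ on $\Omega_X$ put
$\cD_\gamma=\cD-\theta s(1-s)\gamma\,\partial_s$. When $\gamma$ is large, solutions
of $\cD_\gamma r=0$ quickly forget their values at $x=X$.

\begin{proposition}\label{prop:stability}
Let $X$ be large and $\lambda=\sqrt X$. Let $r$ and $\gamma$ be smooth on
$\Omega_X$, with $|\cD_\gamma r|\leq\epsilon x$ where $sx>z_{k-1}$. Suppose that,
at all points with $x\geq X/4$ and $z_{k-1}\leq x/2$,
\[
 \gamma\geq c_0\lambda,\qquad(1-s)\gamma\leq C_0\lambda,\qquad
 |\partial_sr|+\sum_{j<k}|\partial_{z_j}r|\leq M.
\]
Then the oscillation of $r$ on $\Omega_{X/8}$ is at most
$C(\epsilon X+M\rme^{-c\lambda})$, where $c$ and $C$ depend only on
$\alpha,\beta,k,c_0,C_0$.
\end{proposition}

\begin{proof}
Write $a(s)=\theta s(1-s)$, $\zeta=z_{k-1}/x$ and
$\cL=a\partial_s^2+(b-a\gamma)\partial_s$. On the face $z=0$ we have
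$\cD_\gamma=x\partial_x+\cL$.

\smallskip\emph{Step 1: a maximum principle.}
Let $0\leq z_*<x_0<x_1\leq X$, and consider the compact part of $\Omega_X$ where
$x_0\leq x\leq x_1$ and $z_{k-1}\leq z_*$. We claim that a smooth function $u$ with
$\cD_\gamma u\geq0$ there attains its maximum on $x=x_1$. Dropping non-negative
terms gives
\[
 \cD_\gamma\log(sx-z_{k-1})\geq\frac{\theta s(1-s)}{(s-\zeta)^2}
 -\frac{(\beta+\theta\max|\gamma|)s}{s-\zeta},
\]
which is bounded below because $\zeta\leq z_*/x_0<1$. So for some $C'$ and all
$\epsilon'>0$, the function $u+\epsilon'(\log(sx-z_{k-1})+C'x)$ has a strictly
positive image under $\cD_\gamma$. Its maximum is attained where $sx>z_{k-1}$. If
$x<x_1$ there, each part of $\cD_\gamma$ gives a non-positive contribution. Indeed,
the motions in $x$ and in $z$ stay in the region, and at $s=1$ the second order
coefficient vanishes and the drift is $-\beta$. This is a contradiction, and
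letting $\epsilon'\to0$ proves the claim.

\smallskip\emph{Step 2: a Lyapunov function.}
Put $\tau=\lambda s$, $\sigma=1-s$ and
\[
 G=G_1G_2,\qquad G_1=(\tau-1)^2+1,\qquad G_2=\frac1{\sigma+1/\lambda}.
\]
Then $\frac12\leq G\leq C\lambda^3$ and $s\sigma|G'|\leq CG$. Wherever the bounds on
$\gamma$ hold,
\begin{align*}
 \cL G_2/G_2&=\alpha_*\sigma G_2-\theta s\bigl(2G_2^2/\lambda+\sigma\gamma G_2\bigr)
 \leq\alpha_*-c\lambda s,\\
 \cL G_1&=2\lambda\bigl[\theta\tau\sigma
 +(\tau-1)(\alpha_*\sigma-\beta s-\theta\tau\sigma\gamma/\lambda)\bigr].
\end{align*}
For the inequality, use the term $2G_2^2/\lambda$ when $\sigma\leq1/\lambda$, and
the term $\sigma\gamma G_2$ otherwise. The cross term $2aG_1'G_2'/G$ is bounded.
We have $\cL G_1=2\lambda(-\alpha_*+\Ord(\tau))$ for bounded $\tau$, and
$\cL G_1\leq-c\lambda\sigma G_1$ for large $\tau$. As $s+\sigma=1$, there are
constants $0<\tau_0<\tau_1$ such that
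\begin{equation}\label{eq:lyap}
 \cL G\leq-c\lambda G+C\lambda\,\mathbf 1_{\{\tau_0\leq\lambda s\leq\tau_1\}}.
\end{equation}

\smallskip\emph{Step 3: the face $z=0$.}
We double the variable $s$, as in a coupling argument. For $s_1\geq s_2$ let
\[
 \Phi=G(s_1)+G(s_2)+C_2\bigl(1-\rme^{-C_1\lambda(s_1-s_2)}\bigr),\qquad C_1=2C_0,
\]
and let $\cL_1,\cL_2$ act in $s_1,s_2$. Since $b$ is decreasing and $\gamma>0$, the
drift at $s_1$ exceeds the drift at $s_2$ by at most $a(s_2)\gamma(s_2)$. This is
at most $C_1\lambda a(s_2)$ if $s_2\leq\frac12$, and is always $\Ord(\lambda)$.
With \eqref{eq:lyap} we get
\begin{multline*}
 (\cL_1+\cL_2)\Phi\leq-c\lambda\bigl(G(s_1)+G(s_2)\bigr)
 +C\lambda\,\mathbf 1_{\{\lambda s_1\geq\tau_0\}}\\
 -C_2C_1^2\lambda^2a(s_1)\rme^{-C_1\lambda s_1}
 +CC_2\lambda^2\,\mathbf 1_{\{s_1>1/2\}}.
\end{multline*}
Choose $\tau_2$ so that a quarter of the first term absorbs the second when
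$\lambda s_1\geq\tau_2$. Then choose $C_2$ so that the third term absorbs the second
when $\tau_0\leq\lambda s_1\leq\tau_2$. For large $\lambda$, another quarter of the
first term absorbs the fourth, since $G\geq c\lambda^2$ on $[\frac12,1]$. Hence
$(\cL_1+\cL_2)\Phi\leq-c_1\lambda\Phi$ for some $c_1>0$.

It follows that, for $X/2\leq x\leq X$, the function
\[
 r(0,x,s_1)-r(0,x,s_2)-M(x/X)^{c_1\lambda}\Phi-2\epsilon(X-x)
\]
has a non-negative image under $x\partial_x+\cL_1+\cL_2$. It is non-positive for
$x=X$ and for $s_1=s_2$. At $s_2=0$ and at $s_1=1$ the second order coefficient
vanishes and the drift points inwards. The argument of Step 1, with the
perturbation $\epsilon'x$, shows that the function is non-positive everywhere. The
same holds for $-r$. So there is a number $r_0$ such that
\begin{equation}\label{eq:face}
 |r(0,X/2,s)-r_0|\leq\epsilon_1:=\epsilon X+CM\rme^{-c\lambda},
 \qquad0\leq s\leq1.
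\end{equation}
If $k=1$, Step 1 applied to $\pm(r-r_0)+\epsilon x$ finishes the proof.

\smallskip\emph{Step 4: $k\geq2$.}
Let $X/4\leq x\leq X/2$ and $z_{k-1}\leq X/8$, so that $\zeta\leq\frac12$. We have
$s/(s-\zeta_j)-1\leq s/(s-\zeta)$, and so for $p\geq1$ and $z_{k-1}>0$
\[
 \frac{\cD_\gamma(z_{k-1}^pG)}{z_{k-1}^pG}
 \leq\frac{\cL G}G+\frac{C-p(1-s)}{s-\zeta}.
\]
The last term is at most $4C$ for $s\geq\frac34$. For $s\leq\frac34$ and large $p$
it is at most $-p/(8s)$, which absorbs the positive term in \eqref{eq:lyap}. So for
a large fixed $p$ the whole expression is at most $-c\lambda$. Since the $p$th root
is concave, there is $c_2>0$ such that
\[
 \Psi=2z_{k-1}G^{1/p}(2x/X)^{c_2\lambda}\quad\text{satisfies}\quad
 \cD_\gamma\Psi\leq0.
\]
At $x=X/2$, \eqref{eq:face} gives
$|r-r_0|\leq\epsilon_1+Mz_{k-1}\leq\epsilon_1+M\Psi$. Apply Step 1 to
$\pm(r-r_0)+\epsilon x-M\Psi$. This yields
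$|r-r_0|\leq C(\epsilon X+M\rme^{-c\lambda})$ for $x=X/4$ and $z_{k-1}\leq X/8$. A
last application of Step 1, to $\pm(r-r_0)+\epsilon x$, carries the bound to
$\Omega_{X/8}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}}

Put $X_l=8^{-l}(\log N)^4$. We shall apply Proposition \ref{prop:stability} with
$X=X_l$ for finitely many $l$. Lemmas \ref{lem:tail} and \ref{lem:drift} apply to
both ensembles at these scales, and $M\rme^{-c\lambda}$ is negligible whenever
$M\leq N^C$.

An observable $H$ of polynomial order is bounded by $N^C$ on all configurations.
Differentiate $v_H$ under the integral sign in the range of Lemma \ref{lem:drift}.
There $x_i-\xi_j\geq\xi/2$ and $\xi\E^*S\leq Cx$, so
\begin{equation}\label{eq:crude}
 |\partial_sv_H|+\sum_{j<k}|\partial_{z_j}v_H|\leq N^Cv_1.
\end{equation}
The same holds in the second ensemble.

We first compare $v_1$ with $\tilde v_1$. By Lemma \ref{lem:order},
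\begin{equation}\label{eq:v1}
 \bigl(\cD+x(1-s)\bigr)v_1\lesssim xv_1/N,
\end{equation}
and likewise for $\tilde v_1$. Hence $r=\log(\tilde v_1/v_1)$ satisfies
$\cD_{g+\tilde g}\,r\lesssim x/N$. By Lemma \ref{lem:drift}, \eqref{eq:crude} and
Proposition \ref{prop:stability}, the oscillation of $r$ on $\Omega_{X_1}$ is
$\littleo(1)$. Both $p_1$ and $\tilde p_1$ give mass $1-\littleo(1)$ to
$\{z_k\leq X_1\}$, by Lemma \ref{lem:tail}. In view of \eqref{eq:pH} it follows that
$\tilde v_1/v_1=1+\littleo(1)$ on $\Omega_{X_1}$.

Now put $r_W=(v_{WH}-\tilde v_{W\tilde H})/v_1$. We prove by induction on $l\geq0$
that, for each word $W$,
\begin{equation}\label{eq:induction}
 r_W\lesssim N^{-J}+N^{Q-d(W)-l}\qquad\text{on }\Omega_{X_{l+1}}.
\end{equation}
The case $l=0$ follows from Lemma \ref{lem:order}. Assume \eqref{eq:induction} for
some $l$. For any smooth $r$,
\[
 \bigl(\cD+x(1-s)\bigr)(rv_1)=v_1\cD_{2g}r+r\bigl(\cD+x(1-s)\bigr)v_1.
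\]
Combine this with \eqref{eq:v1} and with \eqref{eq:hierarchy} for both ensembles,
taking $2q\geq Q+J$. We find
\[
 x^{-1}\cD_{2g}r_W\lesssim\sum_{n=1}^q|r_{K_nW}|+\frac{|r_W|}N+N^{-J}
 \lesssim N^{-J}+N^{Q-d(W)-l-1},
\]
since $d(K_nW)\geq d(W)+1$. By \eqref{eq:crude} and Proposition
\ref{prop:stability}, the oscillation of $r_W$ on $\Omega_{X_{l+2}}$ obeys the same
bound. The mean of $r_W$ is controlled by the hypothesis, because
\[
 \int_{z_k\leq X_{l+2}}r_W\big|_{s=1}\,p_1=\E[WH]-\tilde\E[W\tilde H]
\]
up to a negligible error, by \eqref{eq:pH} and Lemma \ref{lem:tail}. This proves
\eqref{eq:induction} for $l+1$.

Take $W=1$ and $l\geq Q+J$. Then $p_H-\tilde p_{\tilde H}\lesssim N^{-J}p_1$ on
$\{z_k\leq X_{l+1}\}$, and the remaining region contributes a negligible amount to
the $L^1$ norm. \qed

\section{Main Results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:order},
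\begin{equation}\label{eq:moments}
 \omega_N(K_\mu)=\Ord(N^{-d(\mu)}).
\end{equation}
Expanding in the basis $P_\mu K_{\mu'}$ and using Proposition \ref{prop:omega}, we
deduce that for every fixed $X\in\cU$
\begin{equation}\label{eq:omegalimit}
 \omega_N(X)=\omega_\infty(X)+\Ord(1/N).
\end{equation}

We first construct the limit. As reference ensembles we take those with weight
$t^\alpha$ on $[0,1]$. They have $\Lambda=\theta N^2+\Ord(N)$ by
\eqref{eq:LambdaJ} below, which uses only the loop equation. Fix a partition
$\mu$, and compare two reference ensembles of sizes $N\leq\tilde N\leq2N$, with the
observable $P_\mu1$ in each. By \eqref{eq:omegalimit} the hypothesis of Theorem
\ref{thm:comparison} holds with $J=1$. Summing over dyadic sizes, we obtain a
function $f_{k,\mu}\in L^1(\R^k)$ such that, in the reference ensembles,
\begin{equation}\label{eq:reference}
 \|p_{P_\mu1}-f_{k,\mu}\|_{L^1}\lesssim1/N.
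\end{equation}
Put $f_k=f_{k,\emptyset}$. Passing to the limit in \eqref{eq:PH} shows that
$f_{k,\mu}=P_\mu f_k$. Every product of the operators \eqref{eq:P} is a linear
combination of the $P_\mu$, so the integrability assertion holds.

Now take any ensemble satisfying (A) and (B). By Lemma \ref{lem:pairing} there is a
unique linear combination $D^{(J)}$ of the $P_\mu$ with $d(\mu)\leq J$ such that
\begin{equation}\label{eq:system}
 \omega_\infty(K_\mu D^{(J)})=\omega_N(K_\mu)\qquad\text{whenever }d(\mu)\leq J.
\end{equation}
We have $D^{(0)}=D^{(1)}=1$, because $\omega_N(K_1)=0$. The difference
$D^{(j)}-D^{(j-1)}$ pairs to zero with $K_\mu$ if $d(\mu)<j$, and to
$\omega_N(K_\mu)=\Ord(N^{-j})$ if $d(\mu)=j$. The matrix of the system does not
depend on $N$. Hence
\[
 D_{j,N}=N^j\bigl(D^{(j)}-D^{(j-1)}\bigr)
\]
has bounded coefficients. They do not involve $k$.

If $d(\mu)>J$, the left-hand side of \eqref{eq:system} is zero and the right-hand
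side is $\Ord(N^{-J-1})$. Every word is a linear combination of the $K_\mu$, so
\[
 \omega_\infty(WD^{(J)})=\omega_N(W)+\Ord(N^{-J-1})
\]
for each word $W$. Apply Theorem \ref{thm:comparison} to the given ensemble with
$H=1$, and to the reference ensemble of size $\tilde N=N^{J+1}$ with
$\tilde H=D^{(J)}1$. By \eqref{eq:omegalimit} for the latter, the hypothesis holds
with exponent $J+1$. Together with \eqref{eq:reference} this gives
\[
 \|p_{N,k}-D^{(J)}f_k\|_{L^1}\lesssim N^{-J-1}.
\]
To remove the logarithms, use this with $J+1$ in place of $J$, and note that
$\|(D^{(J+1)}-D^{(J)})f_k\|_{L^1}=\Ord(N^{-J-1})$. This proves \eqref{eq:main}.

For $k=1$, if $f$ and $P_nf$ are integrable and supported in $[0,\infty)$, then
$\int_0^xP_nf=x^nf(x)$. So $F$ is smooth on $(0,\infty)$, each $P_\mu F$ is bounded,
and \eqref{eq:maincdf} follows by integrating \eqref{eq:main}. \qed

\subsection{Proof of Corollary \ref{cor:main}}\label{sec:modified}

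For this weight we may take $U=-\alpha_2\log(1-t)-\log\rho$ on all of $[0,1)$; this
does not affect the operators $L_n$. If $\psi(1)=0$ then $\psi U'$ is smooth at
$1$, so $L_\psi$ is still defined. Lemmas \ref{lem:vir} and \ref{lem:ward} remain
valid at measures supported in $[0,1)$, since $U$ can then be altered near $1$.
The loop equation \eqref{eq:loop} now holds for every smooth $\psi$ that vanishes
at both $0$ and $1$.

The choice $\psi=\chi-(1-t)$ gives $\Lambda=-\E L_{1-t}1-h_0$. Evaluating
\eqref{eq:L}, we find
\begin{equation}\label{eq:LambdaJ}
 \Lambda=N(\theta N+\alpha_1+\alpha_2+1-\theta)+\frac{\alpha_1\alpha_2}\beta
 -\E\int(1-t)\frac{\rho'(t)}{\rho(t)}\,\rmd m(t).
\end{equation}
In particular $\Lambda\geq cN^2$, so the conclusions of Theorem \ref{thm:main}
hold. It remains to expand $\Lambda$ and the $\omega_N(K_\mu)$. This is the usual
loop equation recursion \cite{Joh,BG}, which we give for the present weights.

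Let $T_n$ be the Chebyshev polynomials of $[0,1]$, and for $n\geq1$ let
$\psi_n=(T_{n+1}-T_{n-1})/4$. Then $\psi_n$ vanishes at $0$ and $1$, and
\begin{equation}\label{eq:cheb}
 \psi_n[t,t']=T_n(t)+T_n(t')+2\sum_{j=1}^{n-1}T_j(t)T_{n-j}(t').
\end{equation}
Put $b_n=|\int T_n\,\rmd\bar m|$. By Lemma \ref{lem:linear} the variance of
$\int T_j\,\rmd m$ is $\Ord(j^4)$. So \eqref{eq:loop} for $\psi_n$ gives
\[
 b_n\leq Cn^2+\frac CN\sum_{j=1}^{n-1}(b_j+j^2)\bigl(b_{n-j}+(n-j)^2\bigr).
\]
By induction $b_n\leq2Cn^2$ for $1\leq n\leq N^{1/4}$. For larger $n$ we have
$b_n=\Ord(N)=\Ord(n^4)$. Let $m_\infty$ be the arcsine law
$\rmd t/(\pi\sqrt{t(1-t)})$, and put $\hat m=m-Nm_\infty$. We have shown that
$\E\int T_n\,\rmd\hat m=\Ord(n^4)$, uniformly in $N$.

Let $\mathcal P$ be the class of polynomials in $\hat m$ with smooth kernels that do
not depend on $N$. By the last bound and Lemma \ref{lem:linear}, $\E H=\Ord(1)$ for
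$H\in\mathcal P$. A homogeneous $H\in\mathcal P$ of degree $j\geq1$ can be written
as $\sum_{n\geq0}H^{[n]}\int T_n\,\rmd\hat m$, where the $H^{[n]}\in\mathcal P$ have
degree $j-1$ and their kernels decay rapidly in $n$. The integral with $n=0$ is the
constant $\alpha_1/\beta$. For $n\geq1$, substitute $m=Nm_\infty+\hat m$ in the loop
equation for $\psi_n$ and $H^{[n]}$. By \eqref{eq:cheb} the term in $N^2$ vanishes,
and the coefficient of $N$ is
\[
 \E\Bigl[\Bigl(\beta\int T_n\,\rmd\hat m
 +\int\bigl(\psi_nA+(1-\theta)\psi_n'\bigr)\rmd m_\infty\Bigr)H^{[n]}\Bigr].
\]
Summing over $n$ gives $\E H=\E H'+N^{-1}\E H''$, where $H',H''\in\mathcal P$ and
$H'$ has degree less than $j$. By iteration, $\E H$ has a complete asymptotic
expansion in powers of $1/N$ for every $H\in\mathcal P$.

A product of operators $L_{\chi t^{n+1}}$ applied to $1$ is a polynomial in $N$ with
coefficients in $\mathcal P$. Hence $\Lambda$, the $\omega_N(K_\mu)$ and the
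coefficients of $D^{(J)}$ all have complete expansions. So does
$\tau=\log(\Lambda/(\theta N^2))$. By \eqref{eq:LambdaJ}, $N\tau$ tends to the
constant in \eqref{eq:Q1}. Finally
\[
 \Prob(N^2\phi_1\leq x)=\Prob(\Lambda\phi_1\leq\theta x\rme^\tau).
\]
Insert \eqref{eq:maincdf} and apply Taylor's formula in $\tau$. The remainders are
uniform in $x$, because every function $P_1^lP_\mu F$ is bounded. \qed

\section{Explicit formul\ae}\label{sec:explicit}

\subsection{The second order term}

After rescaling, the weight enters the leading correction through just two numbers,
\[
 a_N=\omega_N(K_1^2)=\frac{\E L_\chi^21}{\Lambda^2}-1,\qquad
 b_N=\omega_N(K_2)=\frac{\E L_{\chi/t}1}{\Lambda^2}.
\]
Both are $\Ord(N^{-2})$, by \eqref{eq:moments}.

\begin{proposition}\label{prop:second}
Under {\rm(A)} and {\rm(B)}, uniformly for $x>0$,
\[
 \Prob(\Lambda\phi_1\leq x)=F(x)+\Bigl(\frac{a_N}2-\frac{b_N}3\Bigr)x^2F''(x)
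 -\frac{b_N}3x(x+2h_0)F'(x)+\Ord(N^{-3}),
\]
where $2h_0=\alpha(\alpha+2-\beta)/\beta$.
\end{proposition}

\begin{proof}
Write $D^{(2)}=1+c_1P_1+c_2P_1^2+c_3P_2$. In the module $\cM$ we have
\[
 K_1P_1=-1,\quad K_1P_1^2=-2P_1-1,\quad K_1P_2=2P_1+2h_0,\quad K_2P_2=-3,
\]
and $K_2P_1=K_2P_1^2=0$. So \eqref{eq:system} reads
\[
 -c_1-c_2+2h_0c_3=0,\qquad2c_2-2c_3=a_N,\qquad-3c_3=b_N.
\]
Solve these equations and use $(P_1^2-P_1)F=x^2F''$.
\end{proof}

\subsection{The Jacobi ensemble}\label{sec:jacobi}

For the Jacobi weight, $a_N$ and $b_N$ can be found exactly. We may also let
$\alpha_2$ grow with $N$.

\begin{proposition}
Let $w(t)=t^{\alpha_1}(1-t)^{\alpha_2}$, with $\alpha=\alpha_1>-1$ fixed and
$-1<\alpha_2\leq CN$. Then
\[
 \Lambda=N(\theta N+\alpha_1+\alpha_2+1-\theta)+\alpha_1\alpha_2/\beta,
\]
and with $\varrho=h(\alpha_2/\beta)/\Lambda$ we have, uniformly for $x>0$,
\begin{multline}\label{eq:jacobi}
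 \Prob(\Lambda\phi_1\leq x)=F(x)\\
 +\frac{2(1-\varrho)x(x+2h_0)F'(x)-(1+2\varrho)x^2F''(x)}{6\Lambda}+\Ord(N^{-3}).
\end{multline}
\end{proposition}

\begin{proof}
We use the conventions of Section \ref{sec:modified}. Assumption (A) holds, and
\eqref{eq:LambdaJ} gives the value of $\Lambda$, which is at least $cN^2$. So
Proposition \ref{prop:second} applies.

Here $L_{1-t}1$ is the constant $-\Lambda-h_0$. With $\psi=\chi-(1-t)$ we therefore
have $L_\chi1=L_\psi1-\Lambda-h_0$. The function $\chi\psi'-\chi'\psi$ equals $1$
near $0$. By Lemma \ref{lem:vir} and \eqref{eq:loop},
\[
 \E L_\chi^21=\E L_\psi L_\chi1+\E L_{\chi\psi'-\chi'\psi}1+\Lambda(\Lambda+h_0)
 =\Lambda^2-\Lambda.
\]
Thus $a_N=-1/\Lambda$. Next, $\chi/t-(1-t)/t-\chi$ vanishes near $0$ and at $1$,
while \eqref{eq:L} gives $L_{(1-t)/t}1=h(\alpha_2/\beta)$. Hence
$\E L_{\chi/t}1=h(\alpha_2/\beta)-\Lambda$, and $b_N=-(1-\varrho)/\Lambda$.
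\end{proof}

If $\alpha_1=0$, an affine change of variables in \eqref{eq:ens} gives
$\Prob(\phi_1>\xi)=(1-\xi)^\Lambda$. Then $F(x)=1-\rme^{-x}$ and
\[
 -\log\Prob(\Lambda\phi_1>x)=x+\frac{x^2}{2\Lambda}+\Ord(N^{-4})
\]
for fixed $x$, in agreement with \eqref{eq:jacobi}. No linear rescaling of $x$ can
remove the quadratic term. So the rate $N^{-2}$ in the case $J=1$ of Theorem
\ref{thm:main} cannot be improved in general.

\end{document}
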